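# Charge fluctuations at all ballistic times and sudden symmetry restoration in an interacting integrable chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Space-time duality predicts the charged moments and the entanglement asymmetry of an interval of length $\ell$ after a quench from a charge-asymmetric state, but only for times $t\ll\ell$. We go beyond this regime, with proofs, in the hard-rod XX chains quenched from tilted ferromagnets. These chains are interacting, Bethe-ansatz solvable, and have a continuum of quasiparticle velocities. We find the full counting statistics and the charged moments with equal counting fields at every ratio $t/\ell$. We then show that the von Neumann asymmetry follows the space-time duality law up to $t_*=\ell/2v_{\max}$, and is exponentially small in $\ell$ afterwards. This disproves the quasiparticle formula behind the present theory of the quantum Mpemba effect in interacting integrable systems, which gives $\frac12\log\ell$ at every finite $t/\ell$. The cause is the scattering shift, which lets pairs straddling the interval reveal its charge to the environment.

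## I. Introduction

A many-body system prepared in a state that breaks a U(1) symmetry of its dynamics usually recovers that symmetry locally. For free particles the process is well understood [2]. Pairs of quasiparticles carry the coherence between charge sectors, and a subsystem stays asymmetric as long as it contains complete pairs.

Bertini, Klobas, Collura, Calabrese and Rylands [1] addressed the interacting case by exchanging space and time. For integrable models they obtained thermodynamic Bethe ansatz (TBA) predictions for the charged moments and the entanglement asymmetry when $1\ll t\ll\ell$. Horváth, Doyon and Ruggiero [3] argued that the predicted counting statistics fails from the sixth cumulant on. Travaglino *et al.* [4] proposed a corrected slope and left its proof open. Horváth and Bertini [5] derived hydrodynamic equations for the counting statistics at all $t/\ell$, and solved them for free fermions and for Rule 54. In Rule 54, which has only two velocities, the charged moments are also known exactly at short and long times [6].

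For the asymmetry at finite $t/\ell$, the standard prediction is the quasiparticle formula of Rylands *et al.* [7]. It is proposed for general integrable systems, and it attributes symmetry restoration to the slowest modes.

Here we solve a family of interacting quenches microscopically. We find that the result of Ref. [1] for the asymmetry holds far beyond $t\ll\ell$, while its continuation in Ref. [7] fails. The symmetry is restored suddenly, and by the fastest modes. A drop at the light-cone time is known for a $\mathbb Z_2$ symmetry in the free XY chain [8]. For a U(1) charge it does not occur in the free XX chain.

### A. Model and observables

Fix an integer $a\ge1$. Let $\mathcal P$ project on the configurations of a spin-1/2 chain in which any two particles are separated by at least $a$ empty sites. The hard-rod XX chain [9,10] is

$$H=-\tfrac12\sum_x\mathcal P\,(\sigma^+_x\sigma^-_{x+1}+\sigma^-_x\sigma^+_{x+1})\,\mathcal P .$$

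For $a=1$ it describes isolated magnons in the XXZ chain at infinite anisotropy. We quench from the projected tilted ferromagnet, known from Rydberg chains [11],

$$|\Psi_0\rangle\propto\mathcal P\,(|0\rangle+z|1\rangle)^{\otimes L},\qquad z^2=\frac{p}{(1-p)^{a+1}},\quad 0<p<1 .$$

We use the notation

$$\kappa=\frac1{1+ap},\qquad b=\frac p{1-p},\qquad v(k)=\sin k,\qquad \vartheta(k)=\frac{b^2}{b^2+\tan^2(k/2)},$$

and write $\int_k=\int_{-\pi}^{\pi}dk/2\pi$. One has $\int_k\vartheta=p$ and $2\int_k\vartheta(1-\vartheta)=p(1-p)$.

In TBA language the scattering kernel is $a/2\pi$ and the filling function is $\vartheta$. The total density of states is $\kappa/2\pi$, the effective charge is $\kappa$, and the dressed velocity is $v/\kappa$. Thus $v_{\max}=1+ap$. We use this language only for comparisons.

Let $\rho_A$ be the state at time $t$ of a bulk interval $A$ of $\ell$ sites, in the limit $L\to\infty$. Let $Q_A$ be its particle number, with spectral projectors $\Pi_N$. We set $\rho_{NN'}=\Pi_N\rho_A\Pi_{N'}$ and $\rho_{A,Q}=\sum_N\rho_{NN}$. The charged moments and the entanglement asymmetry are

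$$Z_{\boldsymbol\beta}=\operatorname{tr}\prod_{j=1}^n\big(e^{\beta_jQ_A}\rho_A\big),\qquad \Delta S_A=S(\rho_{A,Q})-S(\rho_A).$$

Below, $\|\cdot\|_n$ is a Schatten norm. The positive constants $C,\lambda$ may change from line to line, and never depend on $\ell$ or $t$.

### B. Summary of main results

For $\zeta\ge0$ define

$$F_n(\mu,\gamma)=\int_k\Big\{\min(\mu,2\zeta|v|)\log\big[(1-\vartheta)^n+\vartheta^ne^{n\gamma}\big]+\frac n2(\mu-2\zeta|v|)_+\log\big[1-\vartheta+\vartheta e^{2\gamma}\big]\Big\}.$$

**Theorem 1 (charged moments).** *Let $\ell\to\infty$ with $t/\ell\to\zeta<\infty$. For real $n\ge1$ and real $\beta$,*

$$\frac1\ell\log\operatorname{tr}\big(e^{\beta Q_A/2}\rho_Ae^{\beta Q_A/2}\big)^n\;\longrightarrow\;\max_{\frac1{1+a}\le\mu\le1}\ \inf_{\gamma\in\mathbb R}\Big[F_n(\mu,\gamma)+n(\beta-\gamma)\frac{1-\mu}a\Big].\tag{1}$$

*The same holds with $\rho_{A,Q}$ in place of $\rho_A$.*

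For integer $n$ the trace is $Z_{(\beta,\dots,\beta)}$. The case $n=1$ is the full counting statistics, and $\beta=0$ gives the Rényi entropies.

The next two results involve the restoration time and the susceptibility of Ref. [1],

$$t_*=\frac{\ell}{2v_{\max}}=\frac{\kappa\ell}2,\qquad \chi(t)=\kappa^3\int_k\vartheta(1-\vartheta)\Big(\ell-\frac{2t|v|}\kappa\Big).$$

**Theorem 2 (before $t_*$).** *If $t/\ell\to\zeta<\kappa/2$, then*

$$\Delta S_A=\tfrac12\log\big[4\pi e\,\chi(t)\big]+o(1).\tag{2}$$

*For the parity-averaged state $\rho_A^{\rm e}=\frac12(\rho_A+e^{i\pi Q_A}\rho_Ae^{-i\pi Q_A})$, the asymmetry is $\frac12+\frac12\log[\pi\chi(t)]+o(1)$.*

The second expression is exactly the prediction of Ref. [1]. The extra $\log2$ in Eq. (2) arises because $|\Psi_0\rangle$ also breaks particle-number parity.

**Theorem 3 (after $t_*$).** *Fix $\delta>0$.*

*(i) For all $t\ge t_*+\delta\ell$,*

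$$\|\rho_A-\rho_{A,Q}\|_1\le Ce^{-\lambda\ell},\qquad \Delta S_A\le Ce^{-\lambda\ell}.\tag{3}$$

*(ii) For all $t\ge(\frac12+\delta)\ell$, each integer $n\geq2$, and all complex $\beta_j$,*

$$\Big|Z_{\boldsymbol\beta}-\operatorname{tr}\big[e^{(\sum_j\beta_j)Q_A}\rho_{A,Q}^n\big]\Big|\le C\,e^{-\lambda\ell+\ell\sum_j|\operatorname{Re}\beta_j|}\operatorname{tr}\rho_A^n .\tag{4}$$

By (ii), the late-time charged moments with small real counting fields depend only on $\sum_j\beta_j$, up to exponentially small relative errors. Their exponent is therefore given by Eq. (1) also for unequal fields.

Section II represents $\rho_A$ through free fermions. Section III proves Theorem 1, and Sec. IV proves Theorems 2 and 3. Section V compares with earlier predictions and discusses the Mpemba effect. Two technical lemmas are proved in the appendices.

## II. Free-fermion representation

### A. Reduced density matrix

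We use the standard contraction of hard rods [9,10], which also underlies the hydrodynamic treatment of Ref. [12]. Deleting $a$ empty sites between consecutive particles turns a configuration into a binary word $w$, of length $|w|$ and with $N_w$ ones. Put $\mathrm{wt}(w)=|w|+aN_w$. The allowed configurations of an open chain of $L$ sites correspond bijectively to the words of weight $L+a$.

On words of fixed length, $H$ acts as the open XX chain. The initial amplitudes are, up to a common factor, those of the product state $\varphi^{\otimes|w|}$ with $\varphi=\sqrt{1-p}\,|0\rangle+\sqrt p\,|1\rangle$.

Let $r,r'\in\{0,\dots,a\}$ count the sites of $A$ blocked by particles lying to its left and to its right. These labels depend only on the exterior, so $\rho_A=\sum_{r,r'}\rho_A^{rr'}$. The configurations of the unblocked sites are the words of weight

$$s=\ell+a-r-r' .$$

Let $V_{rr'}$ be the isometry from these words to configurations of $A$.

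Now consider a free XX chain on the sites $-R+1,\dots,m+R$. Call $I=\{1,\dots,m\}$ the interior and $E$ the other $2R$ sites. We identify the Hilbert space of $E$ for all $m$. Let $\phi_m$ be the product state evolved for a time $t$, and let $\hat N$ be the particle number in $I$, with projectors again denoted $\Pi_N$. Let $J_{rr'}$ be the projector requiring site $0$ to be occupied if $r>0$, and site $m+1$ to be occupied if $r'>0$. Define

$$\psi_N=J_{rr'}\,\Pi_N\,\phi_m,\qquad m=s-aN.\tag{5}$$

**Lemma 1.** $\displaystyle\ \Pi_N\rho_A^{rr'}\Pi_{N'}=\lim_{R\to\infty}\kappa\,V_{rr'}\operatorname{tr}_E\big[|\psi_N\rangle\langle\psi_{N'}|\big]V_{rr'}^\dagger$.

The proof is in Appendix A. The essential effect of the interaction is that the length $m$ in Eq. (5) depends on the charge $N$. We always send $R\to\infty$ first, so expectation values can be computed in the infinite free chain.

### B. Pair structure

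Let $c_y$ be the Jordan–Wigner fermions. We denote convolution operators by their symbols, with $(e^{ik}f)_y=f_{y+1}$. Transposition then sends $k\to-k$, and the hopping matrix is $h=-\cos k$.

Since $(\sigma^-+b\sigma^+)\varphi=\sqrt b\,\varphi$ and $(\sigma^--b\sigma^+)\varphi=\sqrt b\,(-1)^{\hat n}\varphi$, the product state is annihilated by all the operators

$$\eta_y=(c_y-c_{y+1})-b\,(c_y^\dagger+c_{y+1}^\dagger).\tag{6}$$

Set $\mathcal D^2=4\sin^2\frac k2+4b^2\cos^2\frac k2$. The operators $d=\mathcal D^{-1}\eta$ are canonical fermions, and on even observables the state is their vacuum. Inverting gives

$$c=Ud+Wd^\dagger,\qquad U=\frac{1-e^{-ik}}{\mathcal D},\qquad W=-\frac{b\,(1+e^{-ik})}{\mathcal D}.$$

These are real matrices with $U^TU=1-\vartheta$ and $W^TW=\vartheta$. The pair amplitude $\Sigma=U^TW$ is antisymmetric, and $|\Sigma|^2=\vartheta(1-\vartheta)$.

Let $P$, $P^L$, $P^R$ be the one-particle projectors on $I$ and on the half-lines to its left and right. For a one-particle operator $K$ put $K_\pm=e^{\pm iht}Ke^{\mp iht}$, so that $P_+^T=P_-$. Write $K\simeq K'$ when $\|K-K'\|_2\le C\ell^{3/10}$.

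**Lemma 2.** *Let $m,t\le C\ell$, and let $f(k)$ be smooth and periodic. The commutators $[P_\pm,f]$, $[P_+,P_-]$, $[P^L_+,P_-]$ and $[P^R_+,P_-]$ are all $\simeq0$. Moreover,*

$$\operatorname{tr}[fP_+P_-]=\int_kf\,(m-2t|v|)_++o(\ell).\tag{7}$$

The proof is in Appendix B.

### C. Moments of the free chain

Let $\mathcal C=1-\langle\Psi\Psi^\dagger\rangle$ be the correlation matrix of $\Psi=(c,c^\dagger)^T$ on $I$ at time $t$, and let $\tau=\operatorname{diag}(1,-1)$. Let $\varrho_m$ be the corresponding Gaussian state. It agrees with the reduced state of $I$ on every block of fixed $N$.

Put $\varrho_m(\gamma)=e^{\gamma\hat N/2}\varrho_me^{\gamma\hat N/2}$. The product rule for Gaussian operators, together with $\operatorname{tr}e^{\Psi^\dagger K\Psi/2}=\det(1+e^K)^{1/2}$, gives

$$\log\operatorname{tr}\varrho_m(\gamma)^n=\frac{n\gamma m}2+\frac n2\operatorname{tr}\log M+\frac12\operatorname{tr}\log\big[\mathcal C_\gamma^n+(1-\mathcal C_\gamma)^n\big],\tag{8}$$

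where

$$M=1-\mathcal C+\mathcal C^{1/2}e^{\gamma\tau}\mathcal C^{1/2}\ge e^{-|\gamma|},\qquad \mathcal C_\gamma=e^{\gamma\tau/2}\mathcal C^{1/2}M^{-1}\mathcal C^{1/2}e^{\gamma\tau/2}.$$

For $n=1$ and small $\gamma$, Eq. (8) equals $\gamma pm+O(\gamma^2m)$, uniformly in $t$. Under the constraint (5) we have $N-pm=(N-\kappa ps)/\kappa$. Chernoff's bound and Lemma 1 therefore give, at all times,

$$\operatorname{tr}\rho_{NN}\le Ce^{-\lambda(N-\kappa p\ell)^2/\ell}.\tag{9}$$

For $m/\ell\to\mu$ and $t/\ell\to\zeta$, Eq. (8) also yields

$$\ell^{-1}\log\operatorname{tr}\varrho_m(\gamma)^n\to F_n(\mu,\gamma).\tag{10}$$

This is the free quasiparticle formula [2,13], and we include a short proof. By Weierstrass's theorem, the matrix functions in Eq. (8) are uniform limits of polynomials in $\mathcal C$ and $\tau$. A unitary commuting with $\tau$ maps $\mathcal C$ to $\mathbb P\,\mathcal C_0(k)\,\mathbb P$. Here $\mathbb P=\operatorname{diag}(P_+,P_-)$, and $\mathcal C_0(k)$ is a rank-one projector with diagonal $(\vartheta,1-\vartheta)$.

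All these matrices have rank $O(\ell)$. By Lemma 2, we may thus commute $P_+$, $P_-$ and the symbols inside the trace, at a cost $O(\ell^{4/5})$. The trace splits into three sectors:

- On $P_+P_-$, of weight $(m-2t|v|)_+$, we have $\mathcal C=\mathcal C_0$.
- On $P_+(1-P_-)$, of weight $\min(m,2t|v|)$, we have $\mathcal C=\vartheta$ and $\tau=1$.
- On $(1-P_+)P_-$, of the same weight, we have $\mathcal C=1-\vartheta$ and $\tau=-1$.

In Eq. (8), the first sector gives the second term of $F_n$, and the other two together give the first.

## III. Charged moments at all ballistic times

We now prove Theorem 1. Any positive matrix $K$ satisfies $\|K_{NN'}\|_n^2\le\|K_{NN}\|_n\|K_{N'N'}\|_n$. Hence $\|K\|_n$ equals $\max_N\|K_{NN}\|_n$ up to a polynomial factor in $\ell$. It therefore suffices to study $\max_Ne^{\beta N}\|\rho_{NN}\|_n$, which also covers the claim about $\rho_{A,Q}$.

*Upper bound.* Dropping $J_{rr'}$ in Lemma 1 gives, for every $\gamma$,

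$$e^{\beta N}\|\rho_{NN}\|_n\le C\max_s\,e^{(\beta-\gamma)N}\|\varrho_{s-aN}(\gamma)\|_n .$$

Take the maximising $N$, and pass to a subsequence on which $N/\ell\to(1-\mu)/a$. Then apply Eq. (10) and optimise over $\gamma$.

*Lower bound.* Fix $\mu$, put $m=\lfloor\mu\ell\rfloor$, and let $q_N=\operatorname{tr}(\Pi_N\varrho_m\Pi_N)^n$. By the first paragraph and Eq. (10),

$$\ell^{-1}\log\sum_Ne^{n\gamma N}q_N\to F_n(\mu,\gamma).$$

This limit is smooth and convex in $\gamma$, and its derivative ranges over $(0,n\mu)$. For each $\nu\in(0,\mu)$, the Gärtner–Ellis theorem [14] then provides some $N=\nu\ell+o(\ell)$ with

$$\log q_N\ge\ell\inf_\gamma\,[F_n(\mu,\gamma)-n\gamma\nu]-o(\ell).$$

By Lemma 1, $\kappa\Pi_N\varrho_m\Pi_N$ is isometric to a block of $\rho^{00}_{A'}$, where $A'$ has $m+aN-a$ sites.

Adding or removing one site changes $\|e^{\beta Q_A/2}\rho_Ae^{\beta Q_A/2}\|_n$ by a factor of at most $2e^{|\beta|}$. Replacing $A'$ by $A$ therefore costs $C|\mu+a\nu-1|\ell+o(\ell)$ in the exponent. Finally, let $\nu\to(1-\mu)/a$. The infimum above is concave and upper semicontinuous on $[0,\mu]$, hence continuous, and we obtain Eq. (1). ∎

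## IV. Entanglement asymmetry

### A. Before the restoration time

We prove Theorem 2 by identifying the asymmetry with the uncertainty that the environment has about the charge. No replica continuation is needed.

**Reduction to a conditional entropy.** Extend $\Delta S$ homogeneously to unnormalised states, and set $\mathcal H(\ell)=\sum_{r,r'}\Delta S(\rho_A^{rr'})$. Convexity of the relative entropy gives $\Delta S_A\le\mathcal H(\ell)$.

Conversely, measure the $a$ outermost sites at each end of $A$, and keep only the labels $r,r'$ of the shortened interval. This channel is U(1)-covariant, so it cannot increase the asymmetry. Hence

$$\mathcal H(\ell-2a)\le\Delta S_A\le\mathcal H(\ell).\tag{11}$$

Let $\sigma_N^{rr'}=\kappa\operatorname{tr}_I|\psi_N\rangle\langle\psi_N|$. The two marginals of a pure state have the same nonzero spectrum. By Lemma 1, $\mathcal H$ is therefore the conditional entropy $S(N|E,r,r')$ of the classical-quantum state with blocks $\sigma_N^{rr'}$. This is an instance of an identity of Coles [15]. We compute the blocks from

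$$\sigma_N^{rr'}=\kappa\,J_{rr'}\int_{-\pi}^\pi\frac{d\alpha}{2\pi}e^{-i\alpha N}G_m(\alpha)\,J_{rr'},\qquad G_m(\alpha)=\operatorname{tr}_I\big[e^{i\alpha\hat N}|\phi_m\rangle\langle\phi_m|\big],\tag{12}$$

with $m=s-aN$.

**Removing the dependence on $m$.** Choose a small $\delta>0$ and an even integer $m_0$ with $2t+\delta\ell\le m_0\le\kappa\ell-\delta\ell$. On any open chain, conjugating $h$ by $e^{\theta\hat y}$, with $\hat y$ the position operator, gives the light-cone bound

$$|(e^{-iht})_{xy}|\le e^{-\theta|x-y|+t\sinh\theta},\qquad\theta>0.\tag{13}$$

Write the free evolution as $e^{-i(H_I+H_E)t}\,\mathcal U$. The unitary $\mathcal U$ is generated by the two cut bonds in the interaction picture.

Let $m\ge m_0$. By Eq. (13), up to an error $Ce^{-\lambda\ell}$, $\mathcal U$ is a product of a left and a right unitary. Each involves only $m_0/2$ interior sites and is independent of $m$. The central $m-m_0$ sites thus remain in the state $\varphi$. The factor $e^{-iH_It}$ commutes with $\hat N$ and drops out of $G_m$. In trace norm,

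$$G_m(\alpha)=(1-p+pe^{i\alpha})^{m-m_0}\,G_{m_0}(\alpha)+O(e^{-\lambda\ell}).\tag{14}$$

**Separating complete and shared pairs.** Take $m=m_0$ and $\phi=\phi_{m_0}$. In the Heisenberg picture, $\hat N=c^\dagger P_+c$. Define the following Hermitian operators, each with its mean subtracted:

$$\begin{aligned}X&=c^\dagger P_+P_-P_+c,&Y&=c^\dagger P_+(1-P_-)P_+c,\\ B&=-i\,c^\dagger P_+\Sigma P_-c^\dagger+\mathrm{h.c.},\qquad&Y'&=c^\dagger\big(P^L_+P_-P^L_++P^R_+P_-P^R_+\big)c .\end{aligned}$$

Here $X$ counts interior particles whose partner is inside, $Y$ counts those whose partner is outside, and $Y'$ counts these outside partners. At time $t$, the operators $X,Y,B$ act on $I$. The operator $Y'$ acts on $E$, since none of its Jordan–Wigner strings crosses $I$. Also $X+Y=\hat N-pm_0$ and $[X,Y]=0$.

We claim that

$$\|(Y-Y')\phi\|+\|(X-iB)\phi\|\le C\ell^{3/10},\tag{15}$$

$$V_1:=\langle X^2\rangle=2\int_k\vartheta(1-\vartheta)(m_0-2t|v|)+o(\ell).\tag{16}$$

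To see this, note that $c^\dagger Kc$ minus its mean acts on the vacuum as $d^\dagger U^TKWd^\dagger$. Also, the vector created by $d^\dagger Kd^\dagger$ has squared norm $\frac12\|K-K^T\|_2^2$. By Lemma 2, the kernels created from the vacuum are:

- for $Y-Y'$, the kernel $\simeq(P_+-P_-)\Sigma$, which is symmetric up to $\simeq$ and so contributes only the error term;
- for $X$, the kernel $\simeq P_+P_-\Sigma$, which is antisymmetric up to $\simeq$;
- for $iB$, the kernel $\simeq P_+P_-\Sigma\,(U^TU+W^TW)=P_+P_-\Sigma$.

This proves Eq. (15), and Eq. (16) follows from Eq. (7).

**Complete pairs are independent of the environment.** We use the differential-equation method of Stein and Tikhomirov. Let $O$ act on $E$ with $\|O\|\le1$, and put $u(\alpha)=\langle Oe^{i\alpha X}\rangle$. Symmetrising the derivative, and using Eq. (15) on both the bra and the ket, we get

$$u'(\alpha)=\tfrac i2\big\langle O\{e^{i\alpha X},X\}\big\rangle=-\tfrac12\big\langle O\,[e^{i\alpha X},B]\big\rangle+O(\ell^{3/10}).$$

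Nested commutators of $X$ and $B$ are quadratic forms with bounded kernels of rank $O(\ell)$. Their norms are $O(\ell)$, and their standard deviations are $O(\ell^{1/2})$. In particular,

$$[e^{i\alpha X},B]=e^{i\alpha X}\big(i\alpha[X,B]+O(\alpha^2\ell)\big).$$

Equation (15) gives $\langle i[X,B]\rangle=2V_1+O(\ell^{4/5})$. For $|\alpha|\le\alpha_0:=\ell^{-1/2}\log\ell$ we conclude that $u'=-\alpha V_1u+O(\ell^{3/10}\log\ell)$. Integrating,

$$u(\alpha)=e^{-\alpha^2V_1/2}\langle O\rangle+O(\ell^{-1/5}\log^2\ell).$$

Next, Eq. (15) gives $\|(e^{i\alpha Y}-e^{i\alpha Y'})\phi\|\le C|\alpha|\ell^{3/10}$. In $\langle Oe^{i\alpha X}e^{i\alpha Y}\rangle$ we can therefore replace $Y$ by $Y'$, absorb $e^{i\alpha Y'}$ into $O$, apply the last display, and replace $Y'$ by $Y$ again. Since $O$ is arbitrary, in trace norm

$$G_{m_0}(\alpha)=e^{i\alpha pm_0-\alpha^2V_1/2}\sum_xe^{i\alpha x}\omega_x+O(\ell^{-1/5}\log^2\ell).\tag{17}$$

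Here $x$ runs over the spectrum of $Y$, and $\omega_x=\operatorname{tr}_I[\mathbb 1_{Y=x}|\phi\rangle\langle\phi|]\ge0$.

**Evaluating the entropy.** Restrict to $|N-\kappa p\ell|\le\ell^{11/20}$, so that $m=\kappa\ell+O(\ell^{11/20})$. The prefactor in Eq. (14) has modulus at most $e^{-\lambda\ell\alpha^2}$. The region $|\alpha|>\alpha_0$ in Eq. (12) is thus smaller than any power of $\ell$.

In the remaining region, expand the logarithm of the prefactor to second order and insert Eq. (17). The integral is Gaussian. With an error $O(\ell^{-7/10}\log^3\ell)$ for each $N$, it gives

$$\tilde\sigma_N^{rr'}=\kappa^2\sum_x\mathcal N_V\big(N-\kappa(ps+x)\big)\,J_{rr'}\omega_xJ_{rr'} .\tag{18}$$

Here $\mathcal N_V$ is the centred normal density of variance

$$V=\kappa^2\big[V_1+p(1-p)(\kappa\ell-m_0)\big]=2\chi(t)+o(\ell).$$

Outside the window, $\sigma$ has negligible weight by Eq. (9), and $\tilde\sigma$ has weight $O(\ell^{-1/10})$ by Chebyshev's inequality. Therefore

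$$\sum_{N,r,r'}\|\sigma_N^{rr'}-\tilde\sigma_N^{rr'}\|_1=O(\ell^{-1/10}).$$

Up to exponentially small tails, both states involve $O(\ell)$ values of $N$. By the Alicki–Fannes–Winter inequality [16], a trace distance $\epsilon$ changes $S(N|E,r,r')$ by $O(\epsilon\log(\ell/\epsilon))$, whatever the dimension of $E$. We may thus compute with $\tilde\sigma$.

For the lower bound, $\tilde\sigma$ is a mixture of product states in which $N$ is a discretised Gaussian of variance $V$. Concavity of the conditional entropy gives $\mathcal H\ge\frac12\log(2\pi eV)-o(1)$.

For the upper bound, let the environment measure $Y'$, with outcome $y$. Since $\|[Y',J_{rr'}]\|\le C$, Eq. (15) gives $\mathbb E(x-y)^2=O(\ell^{3/5})$. The estimator $\kappa(ps+y)$ of $N$ therefore has mean square error $V+o(\ell)$. An integer variable of variance $V'$ has entropy at most $\frac12\log[2\pi e(V'+\frac1{12})]$. Data processing and Jensen's inequality then give $\mathcal H\le\frac12\log(2\pi eV)+o(1)$. Together with Eq. (11), this proves Eq. (2).

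**Parity average.** Apply the channel used for Eq. (11). By monotonicity and Uhlmann's theorem, the fidelity between $\rho_A$ and $e^{i\pi Q_A}\rho_Ae^{-i\pi Q_A}$ is at most $\sum_{r,r'}\|\sum_N(-1)^N\sigma_N^{rr'}\|_1$, evaluated for the shortened interval. By Eq. (18) this tends to zero. Hence $S(\rho_A^{\rm e})-S(\rho_A)\to\log2$, while $\rho_{A,Q}$ is unchanged. ∎

### B. After the restoration time

Once $2t>m$, some pairs have one member on each side of $I$. Their correlation depends on the gap $m$, and hence on $N$. The following estimate expresses this.

**Lemma 3.** *Fix $0<\delta\le1$. Call $N$ good if $\ell+a-aN\le2t-\delta\ell$. For distinct good $N,N'$ and all $n\ge1$,*

$$\|\rho_{NN'}\|_n\le Ce^{-\lambda\ell}\|\rho_A\|_n .\tag{19}$$

*Proof.* Fix $r,r'$, and take $\ell$ large. We construct projectors $\Theta_N$ on $E$ that almost fix $\psi_N$ and are almost orthogonal to each other.

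*Annihilators supported outside.* Write $c(f)=\sum_yf_yc_y$ and $c^\dagger(f)=\sum_yf_yc_y^\dagger$. Evolving Eq. (6) shows that the state at time $t$ is annihilated by

$$c(f)+c^\dagger(\Lambda f),\qquad\Lambda=ib\cot(k/2)\,e^{-2iht},$$

whenever the Fourier transform of $f$ is smooth and vanishes near $k=0$. For finite $R$ this holds up to a correction of the operator that vanishes in norm as $R\to\infty$.

Choose a smooth $g\ne0$ supported in $\{\sin k\ge1-\delta/8\}$. For integers $y\in[-\delta\ell/4,-\delta\ell/8]$, let $f^y$ have Fourier transform $g(k)e^{-iky}$, and put $w^y=\Lambda f^y$. Since $\Lambda$ is odd in $k$, we obtain two families of annihilators,

$$c(f^y)+c^\dagger(w^y),\qquad c(\bar w^y)-c^\dagger(|\Lambda|^2\bar f^y).$$

The packet $w^y$ is concentrated around $y+2t\sin k$. For good $N$, this lies at a distance at least $\lambda(\ell+t)$ to the right of $I$. Truncate $f^y$ and $|\Lambda|^2\bar f^y$ to the sites $\le-1$, and $w^y$ to the sites $\ge m+2$. By non-stationary phase, this changes each annihilator by at most $C/\ell$ in norm.

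Call the truncated operators $\xi_j$; there are $O(\ell)$ of them. Set $D=\sum_j\xi_j^\dagger\xi_j$. This operator commutes with $\Pi_N$ and $J_{rr'}$. On the range of $\Pi_N$ the Jordan–Wigner string across $I$ equals $(-1)^N$, so $D$ acts there as an operator $D_N$ on $E$ alone.

The packets are truncated translates of functions with bounded Fourier transforms. Commutation with $D$ is therefore a uniformly bounded map on operators $\xi$ that are linear in $c,c^\dagger$. For such $\xi$,

$$\|e^{xD}\xi e^{-xD}-\xi\|\le(e^{C|x|}-1)\|\xi\|.\tag{20}$$

*The projectors almost fix the states.* Write $\xi_j\phi_m=e_j\phi_m$, where $e_j$ is the truncation error, of norm at most $C/\ell$. Then

$$\frac d{dx}e^{xD}\phi_m=\sum_j\big(e^{xD}\xi_j^\dagger e_je^{-xD}\big)\,e^{xD}\phi_m .$$

By Eq. (20) and Grönwall's inequality, $\|e^{xD}\phi_m\|\le C_x$, with $C_x$ independent of $\ell$ and $t$. Let $\Theta_N$ be the spectral projector on $D_N\le\epsilon\ell$. For every fixed $\epsilon,x>0$,

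$$\|(1-\Theta_N)\psi_N\|\le C_xe^{-x\epsilon\ell}.\tag{21}$$

*The projectors are almost orthogonal.* Regard the $\xi_j$ for $N$ and for $N'$ as operators on $E$, written with the fermions of the chain from which $I$ has been removed. Their left parts coincide. Their right parts differ by a sign and by a translation through $m-m'=a(N'-N)$.

The differences within the two families are therefore $c^\dagger(\Delta_y)$ and $c(\bar\Delta_y)$, with

$$\|\Delta_y\|^2=\int_k|g\Lambda|^2\,\big|1-(-1)^{N-N'}e^{ik(m-m')}\big|^2+o(1).$$

Because $a\ge1$, we have $m\ne m'$, and the integral is positive. By the Riemann–Lebesgue lemma it is bounded below uniformly in $N\ne N'$.

Now use $\xi^\dagger\xi+\xi'^\dagger\xi'\ge\frac12(\xi-\xi')^\dagger(\xi-\xi')$ for each pair of corresponding operators. The anticommutation relations give

$$D_N+D_{N'}\ge\tfrac12\sum_y\{c(\bar\Delta_y),c^\dagger(\Delta_y)\}=\tfrac12\sum_y\|\Delta_y\|^2\ge\lambda_0\ell\tag{22}$$

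for a constant $\lambda_0>0$. The operator $K(x)=e^{-xD_N}e^{-xD_{N'}}$ obeys

$$K'=-\big(D_N+e^{-xD_N}D_{N'}e^{xD_N}\big)K .$$

For $0\le x\le1$, Eq. (20) shows that the bracket differs from $D_N+D_{N'}$ by at most $Cx\ell$. Hence $\|K(x)\|\le e^{-\lambda_0x\ell+Cx^2\ell}$. Choosing $\epsilon=\lambda_0/4$ and $x$ small, we get

$$\|\Theta_N\Theta_{N'}\|\le e^{2x\epsilon\ell}\|K(x)\|\le e^{-\lambda\ell}.\tag{23}$$

*Conclusion.* View $\psi_N$ as a matrix with row index in $I$ and column index in $E$. The block in Lemma 1 is then $\kappa\psi_N\psi_{N'}^\dagger$, up to the isometry. Insert the two projectors. Equations (21) and (23), with Hölder's inequality, give

$$\|\psi_N\psi_{N'}^\dagger\|_n\le e^{-\lambda\ell}\|\psi_N\|_{2n}\|\psi_{N'}\|_{2n}+2C_xe^{-x\epsilon\ell}.$$

In the limit $R\to\infty$, $\kappa\|\psi_N\|_{2n}^2\le\|\rho_A\|_n$. Also $\|\rho_A\|_n\ge2^{-\ell}$, so for $x$ large enough the last term is negligible. Summing over $r,r'$ gives Eq. (19). ∎

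*Proof of Theorem 3.* We may assume $\delta\le1$. If $t\ge t_*+\delta\ell$, every $N$ that is not good satisfies $N\le\kappa p\ell-\delta\ell/a+1$. Blocks involving such an $N$ are exponentially small, by Eq. (9) and $\|\rho_{NN'}\|_1^2\le\operatorname{tr}\rho_{NN}\operatorname{tr}\rho_{N'N'}$. The other off-diagonal blocks are bounded by Lemma 3. There are $O(\ell^2)$ blocks, which proves the first bound in Eq. (3). The second follows from Fannes' inequality, since the dimension is at most $2^\ell$.

If $t\ge(\frac12+\delta)\ell$, every $N$ is good for large $\ell$. Expand

$$Z_{\boldsymbol\beta}=\sum_{N_1,\dots,N_n}e^{\sum_j\beta_jN_j}\operatorname{tr}\big[\rho_{N_1N_2}\cdots\rho_{N_nN_1}\big].$$

The constant sequences give the trace subtracted in Eq. (4). Every other term contains an off-diagonal block, and Hölder's inequality with Eq. (19) bounds it as claimed. ∎

## V. Comparisons and applications

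### A. The space-time duality slope

Suppose $2\zeta\le1/(1+a)$. Then $F_n=n\mu f_0(\gamma)+\zeta s_n(\gamma)$ for all admissible $\mu$, where

$$f_0(\gamma)=\tfrac12\int_k\log[1-\vartheta+\vartheta e^{2\gamma}]=\log(1-p+pe^\gamma),\qquad s_n(\gamma)=\int_k|v|\log\frac{[(1-\vartheta)^n+\vartheta^ne^{n\gamma}]^2}{[1-\vartheta+\vartheta e^{2\gamma}]^n}.$$

Let $\gamma_*$ solve $\gamma_*+af_0(\gamma_*)=\beta$. At $\gamma_*$, the bracket in Eq. (1) is independent of $\mu$. Its $\gamma$-derivative there has opposite signs at the two ends of the $\mu$-interval. By convexity, $\gamma_*$ is thus the minimiser for some $\mu$, and Eq. (1) equals

$$nf_0(\gamma_*)+\zeta\,s_n(\gamma_*).\tag{24}$$

We compare this with the dual TBA equations of Ref. [1], taking every sign to be that of the bare velocity, as proposed in Ref. [4]. For the left edge they read

$$\mathcal L=\operatorname{sgn}(v)\log\big[(1-\tilde\vartheta)^n+\tilde\vartheta^ne^{-\tilde w}\big],\qquad \operatorname{sgn}(v)\,\tilde w=-n\beta+a\int_k\mathcal L .$$

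Here $\tilde\vartheta=\vartheta$ for $v>0$, and $\tilde\vartheta=\vartheta e^{2\gamma_*}/(1-\vartheta+\vartheta e^{2\gamma_*})$ for $v<0$. Substitution shows that $\operatorname{sgn}(v)\tilde w=-n\gamma_*$ solves them, with total slope $2\int_kv\mathcal L=s_n(\gamma_*)$. Theorem 1 therefore proves that prescription in these models, for equal counting fields.

### B. Failure of the quasiparticle formula and the Mpemba effect

At fixed $t/\ell$ and large $\ell$, the formula of Ref. [7] reduces to $\frac12+\frac12\log\pi\chi_{\rm qp}$. The function $\chi_{\rm qp}$ is $\chi$ with the factor $\ell-2t|v|/\kappa$ replaced by its positive part. Because $v$ vanishes at $k=0$ and $k=\pi$, this predicts $\frac12\log\ell+O(1)$ at every finite $t/\ell$.

By Theorem 3, the true value after $t_*$ is exponentially small. The same holds for $\rho_A^{\rm e}$, by convexity. The formula is thus wrong at leading order for every $a\ge1$ and every $p$. Rule 54 cannot reveal the difference, because its slowest and fastest quasiparticles have the same speed.

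The criterion for the Mpemba effect changes accordingly. The initial asymmetry increases with $p(1-p)/(1+ap)^3$, while $t_*=\ell/[2(1+ap)]$ decreases with $p$. Consider two states with $p_2>p_1$. Between their restoration times, state 1 has asymmetry of order $\frac12\log\ell$, and state 2 has exponentially small asymmetry. The denser state is always restored first.

The more asymmetric state is therefore restored first precisely when it is the denser one. The weight of the slow modes, on which the criterion of Ref. [7] rests, plays no role in this ordering. We make no claim about the ordering of the exponentially small tails.

## VI. Conclusions

We have determined the charged moments with equal counting fields, and the entanglement asymmetry, across the ballistic regime of an interacting quench with a continuum of velocities. The space-time duality law for the asymmetry holds until the light cones from the two edges meet. At that time the asymmetry falls from $\frac12\log\ell$ to an exponentially small value, because scattering makes the separation of straddling pairs depend on the charge between them.

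The theorems concern the hard-rod chains and the states defined above. They do not cover the crossover window $|t-t_*|=o(\ell)$, or general unequal counting fields before $t=\ell/2$.

In other interacting integrable models, the separation of a straddling pair is also shifted by the quasiparticles it has crossed. We therefore conjecture that the quasiparticle formula for the asymmetry also fails in the XXZ chain and the Lieb–Liniger gas. We have not proved this.

## Appendix A: Proof of Lemma 1

Let the open chain have $L_1$ sites to the left of $A$ and $L_2$ to the right, both of order $L$. Tile the left configuration from the left with the tiles $0$ and $10^a$, and the right configuration from the right with $0$ and $0^a1$.

The last tiles protrude into $A$ by $r$ and $r'$ sites. We obtain words $u,u'$ with $\mathrm{wt}(u)=L_1+r$ and $\mathrm{wt}(u')=L_2+r'$. The only other condition is that $u$ ends in $1$ if $r>0$, and $u'$ begins with $1$ if $r'>0$. This condition is the projector $J_{rr'}$. The word of the full chain is $uwu'$, with $\mathrm{wt}(w)=s$.

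Let $\Phi(w)$ be the amplitude of $w$ in the evolved product state of the open free chain of length $|w|$. Define

$$\mathsf R(x)=\sum_{\mathrm{wt}(w)=x}p^{N_w}(1-p)^{|w|-N_w}.$$

This is a renewal probability, with steps $1$ and $1+a$ of mean $1/\kappa$. The renewal theorem [17] gives $\mathsf R(x)\to\kappa$. The matrix elements of $\rho_A^{rr'}$ between words $w,w'$ are

$$\frac1{\mathsf R(L+a)}\sum_{u,u'}\Phi(uwu')\,\overline{\Phi(uw'u')},\tag{A1}$$

where the sum is subject to the conditions above. Their limit as $L\to\infty$ exists: at $t=0$ by the renewal theorem, and then at all $t$ by the Lieb–Robinson bound.

Take $R=\lfloor\sqrt L\rfloor$, and fix $|u|$ and $|u'|$. Let $H_{\rm mid}$ be the open XX Hamiltonian on the sites of $w$ and the $R$ nearest sites on each side. Write the free evolution as $\mathcal W\,e^{-iH_{\rm mid}t}$.

The generator of $\mathcal W$ consists of the Hamiltonians of the two far regions, and of the two connecting bonds evolved with $H_{\rm mid}$. By Eq. (13), up to an error $O(e^{-R})$ at fixed $t$, we have $\mathcal W=\mathcal W_L\mathcal W_R$. These two unitaries conserve particle number and are independent of $|w|$. They act within $u$ and within $u'$, and avoid the sites adjacent to $w$.

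They therefore commute with all the conditions on the sum, and cancel between the two amplitudes in Eq. (A1). There are $O(L^2)$ choices of the lengths, so the total error is $O(L^2e^{-R})\to0$.

The far letters are now independent, with the initial distribution. Summing over them and over their number produces two factors $\mathsf R(x)$, with $x\ge\min(L_1,L_2)-(a+1)R\to\infty$. The prefactor tends uniformly to $\kappa^2/\kappa=\kappa$. The remaining sum over the $2R$ near letters is the partial trace in Lemma 1. ∎

## Appendix B: Proof of Lemma 2

If $f_j$ are the Fourier coefficients of $f$, then

$$\|[P_\pm,f]\|_2^2=\|[P,f]\|_2^2\le2\sum_j|j||f_j|^2\le C .$$

For the other commutators, smooth each indicator function over $\Delta$ sites. This changes the projector by $O(\Delta^{1/2})$ in Hilbert–Schmidt norm. A smoothed indicator $q$ satisfies $\int|\omega\hat q(\omega)|\,d\omega\le C/\Delta$. Its Fourier representation then gives $\|[q(K),K']\|\le C\Delta^{-1}\|[K,K']\|$ for self-adjoint $K$.

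Since $\hat y_\pm=\hat y\pm tv$, we have $\|[\hat y_+,\hat y_-]\|\le2t$. Applying the last inequality twice yields

$$\|[q_1(\hat y_+),q_2(\hat y_-)]\|\le Ct/\Delta^2 .$$

This commutator has rank $O(\ell)$, because $q_2$ smooths the indicator of $I$. The original commutators thus have Hilbert–Schmidt norm at most $C(\Delta^{1/2}+\ell^{3/2}\Delta^{-2})$. The choice $\Delta=\ell^{3/5}$ gives $C\ell^{3/10}$.

For Eq. (7), by linearity it suffices to take $f=g^2$ with $g$ real and smooth. Up to $O(\ell^{1/2})$, the trace equals

$$\|Pe^{-2iht}gP\|_2^2=\sum_j(m-|j|)_+\,\big|(e^{-2iht}g\,\delta_0)_j\big|^2 .$$

The distribution of $\hat y/\ell$ in the vector $e^{-2iht}g\,\delta_0$ is that of $(\hat y+2tv)/\ell$ in $g\,\delta_0$. Along any subsequence with $t/\ell\to\zeta$, this operator converges to $2\zeta v$ in the strong resolvent sense. The distribution therefore converges to that of $2\zeta v(k)$ with weight $f(k)\,dk/2\pi$, which proves Eq. (7). ∎
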